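\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Bur}{Bur}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Markov traces on the loop braid group]{Markov traces on the loop braid group: there is no Jones polynomial for loops}
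\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Loop braid group, Markov trace, welded link, Burau representation}

\begin{abstract}
We prove a structure theorem for every tower of finite dimensional quotients of the loop braid group algebras that carries a Markov trace. Modulo the radical of the trace, the free group of inner automorphisms has virtually solvable image, and all composition factors are built from twisted Burau representations. If the tower is semisimple, the whole image is virtually abelian. It follows that the Jones polynomial (away from eight roots of unity), the generic HOMFLYPT polynomial, the generic quantum group invariants, and the invariant of any unitary anyon whose braid images are not virtually abelian have no extension to such a tower.
\end{abstract}

\maketitle

\section{Introduction}

Point particles in the plane are exchanged by the braid group $\B_n$, and the resulting representations can be rich enough for universal quantum computation \cite{FLW}. Unknotted, unlinked loops in three-space are exchanged by the loop braid group $LB_n$, which contains $\B_n$. It is natural to ask how much of the planar theory survives the change of dimension.

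The algebraic core of the planar theory is a tower of finite dimensional quotients of the algebras $\C[\B_n]$ together with a Markov trace. The Temperley--Lieb, Hecke and BMW towers are the first examples. Their traces are the Jones, HOMFLYPT and Kauffman polynomials, and at roots of unity one obtains the state spaces of anyons by dividing out the radical of the trace. K\'ad\'ar, Martin, Rowell and Wang \cite{KMRW} proposed to find the counterpart of this paradigm for $LB_n$, and constructed the first towers from braided vector spaces of group type.

The examples found so far are of a limited kind. The Burau representation extends to $LB_n$, while the Lawrence--Krammer representation does not for $n\ge4$ and generic parameters \cite{Bar}; see \cite{BS,PS} for constructions of Burau type. Damiani, Martin and Rowell \cite{DMR} introduced the loop Hecke algebras, which are modelled on the exterior algebra of the Burau representation. There are classifications of the charge conserving local representations \cite{MRT} and results on irreducible representations of small dimension \cite{Sys}. None of this work has produced an analogue of the Jones representations.

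We show that no analogue exists. A Markov trace on the loop braid groups is, for us, any family of traces that is invariant under stabilization by the symmetric generator $s_n$. Every invariant of welded links gives one. Our main result (Theorems \ref{t:main} and \ref{t:ss}) is the following.

\begin{theorem*}
Let $(L_n)$ be a tower of finite dimensional quotients of the algebras $\C[LB_n]$ with a Markov trace, and let $(\A_n)$ be its quotient by the radical of the trace.
\begin{enumerate}
\item[(a)] The free subgroup $\Inn(F_n)\subset LB_n$ has virtually solvable image in $\A_n$.
\item[(b)] On a subgroup of finite index in $LB_n$, every composition factor of $\A_n$ is, up to a character, a subquotient of a tensor power of a twisted Burau representation.
\item[(c)] If the algebras $\A_n$ are semisimple, then $LB_n$ has virtually abelian image in $\A_n$.
\end{enumerate}
\end{theorem*}

No assumption is made on the growth of $\dim L_n$, on the eigenvalues of the generators, on unitarity, or on the existence of an $R$-matrix. As a consequence, the Jones polynomial at $t$ does not extend to any such tower unless $t^4=1$ or $t^6=1$. Neither does the generic HOMFLYPT polynomial, nor the generic Reshetikhin--Turaev invariant of any non-trivial module over a simple Lie algebra. The invariant of a unitary anyon can extend only if all of its braid group images are virtually abelian.

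The proof rests on the fact that loops which travel through $n$ given loops do so independently of one another. This produces arbitrarily many commuting copies of one algebra, on all of which the fixed algebra $\A_n$ acts. The Markov property shows that these copies have enough tensor product representations, and a finite dimensional algebra cannot act in an interesting way on all of them. Commuting copies of a free group were used to force solvability by Formanek and Procesi \cite{FP}, in their proof that $\Aut(F_n)$ is not linear for $n\ge3$. Part (a) may be compared with Hanany's recent theorem \cite{Han} that $\Inn(F_n)$ is virtually unipotent in every complex representation of $\Aut(F_n)$, $n\geq 3$. Those results depend on Nielsen transvections, which do not lie in $LB_n$. Our theorem needs the Markov property, and it does not decide whether a single group $LB_n$ is linear.

Sec.~2 fixes notation and defines the traces. Sec.~3 proves the structure theorem, and Sec.~4 applies it to link invariants.

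\section{The loop braid group and its Markov traces}

Let $F_n$ be the free group on $x_1,\dots,x_n$. Automorphisms are composed as functions, and $\Sn_n$ acts by permuting the generators. If $w$ is a word not involving $x_r$, let $c_r(w)$ be the automorphism that sends $x_r$ to $w^{-1}x_rw$ and fixes the other generators. Put $t_{ij}=c_i(x_j)$.

The \textbf{pure loop braid group} $\Gamma_n$ is the subgroup of $\Aut(F_n)$ generated by the $t_{ij}$. It contains $\Inn(F_n)$. The \textbf{loop braid group} is $LB_n=\Gamma_n\rtimes\Sn_n$ \cite{FRR}. Its usual generators are $s_i=(i\ \,i{+}1)$ and $\sigma_i=s_it_{i,i+1}^{-1}$, and the $\sigma_i$ generate $\B_n$. We regard $LB_n$ as a subgroup of $LB_{n+1}$ and write $LB_\infty$ for the union.

For $r>n$ the map $c_r:F_n\to LB_\infty$ is a homomorphism, which we extend linearly. For distinct $r,r'>n$, $w,w'\in F_n$ and $\varphi\in LB_n$ we have
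\begin{equation}\label{e:rows}
\begin{gathered}
c_r(w)\,c_{r'}(w')=c_{r'}(w')\,c_r(w),\qquad (r\ r')\,c_r(w)=c_{r'}(w)\,(r\ r'),\\
\varphi\, c_r(w)\,\varphi^{-1}=c_r(\varphi(w)).
\end{gathered}
\end{equation}
For $\varphi\in\Gamma_n$ there is a unique $u_i(\varphi)\in F_n$ with exponent sum zero in $x_i$ such that $\varphi(x_i)=u_i(\varphi)^{-1}x_iu_i(\varphi)$. Uniqueness gives
\begin{equation}\label{e:cocycle}
u_i(\varphi\psi)=u_i(\varphi)\,\varphi(u_i(\psi)).
\end{equation}

\subsection{Markov traces}
A \textbf{Markov trace} is a family of traces $\tau_m:\C[LB_m]\to\C$, $m\ge1$, with
\[
\tau_{m+1}(a s_m)=\tau_m(a)\qquad(a\in LB_m).
\]
A non-zero constant on the right can be removed by rescaling the $\tau_m$. We impose no condition involving $\sigma_m$. If $f$ is an invariant of welded links, then $\tau_m(\beta)=f(\hat\beta)$ is a Markov trace \cite{Kam}.

Our arguments allow some strands to be left open. Fix $k\ge0$. A \textbf{Markov functional} is a family of linear maps $\tau_m$, $m\ge\max(k,1)$, from $\C[LB_m]$ to a fixed vector space, such that
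\begin{enumerate}
\item[(M1)] $\tau_{m+1}\big(a\,(i\ \,m{+}1)\,b\big)=\tau_m(ab)$ for $a,b\in LB_m$ and $i\le m$;
\item[(M2)] $\tau_m(\kappa a\kappa^{-1})=\tau_m(a)$ for $a\in LB_m$ and $\kappa\in\Sn_m$ fixing $1,\dots,k$.
\end{enumerate}
A Markov trace is a Markov functional with $k=0$, since $(i\ \,m{+}1)$ is conjugate to $s_m$ under $\Sn_m$.

The \textbf{radical} of $\tau$ is the set $I$ of all $x\in\C[LB_\infty]$ such that $\tau_m(axb)=0$ whenever $m\ge k$, $x\in\C[LB_m]$ and $a,b\in LB_m$. By (M1) it suffices to test this for large $m$, so $I$ is a two-sided ideal. Put
\[
\A=\C[LB_\infty]/I,\qquad \A_n=\text{the image of }\C[LB_n]\text{ in }\A .
\]
We assume $\tau\neq0$, and say that $\tau$ has \textbf{finite rank} if every $\A_n$ is finite dimensional.

A \textbf{tower} is a sequence of quotients $L_n$ of $\C[LB_n]$ for which the inclusions of groups induce maps $L_n\to L_{n+1}$. If each $\tau_n$ factors through $L_n$, then $\A_n$ is a quotient of $L_n$. Thus $\tau$ has finite rank exactly when it is carried by a tower of finite dimensional algebras.

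Counting homomorphisms from the group of a welded link to a finite group gives a Markov trace of finite rank. So does any finite type invariant of welded links. If $(V,c,S)$ is a loop braided vector space in the sense of \cite{KMRW} and $S$ is the flip, then the partial trace over all but the first $k$ factors of $V^{\ot m}$ is a Markov functional of finite rank. For $n\le k$ its algebra $\A_n$ is the image of $\C[LB_n]$ in $\End(V^{\ot n})$. The same holds for super vector spaces and supertraces.

\subsection{Twisted Burau representations}
Let $\rho:F_n\to\GL(M)$ be a finite dimensional representation whose image has centre of finite index. Conjugacy classes in $\rho(F_n)$ are then finite, so
\[
\Gamma_\rho=\{\varphi\in\Gamma_n:\rho\circ\varphi=\rho\}
\]
has finite index in $LB_n$. Regard $\End(M)$ as a $\C[F_n]$-bimodule. Evaluation at $x_1,\dots,x_n$ gives an isomorphism
\[
D(\rho):=\Der\big(\C[F_n],\End(M)\big)\cong\End(M)^n ,
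\]
and $\Gamma_\rho$ acts on $D(\rho)$ by $\delta\mapsto\delta\circ\varphi^{-1}$. We call $\Bur(\rho)=D(\rho)^*$ a \textbf{twisted Burau representation}. It is a Magnus representation \cite{Bir}: its matrices are Fox Jacobians. For $\rho(x_i)=\mathrm{diag}(t,1)$ it is the sum of the Burau representations at $t$ and $t^{-1}$ and a trivial representation.

\section{The structure of the quotient algebras}

In this section $\tau$ is a Markov functional and $n$ is fixed. By \eqref{e:rows}, the ideal $\{y\in\C[F_n]:c_r(y)\in I\}$ does not depend on $r>n$ and is stable under $LB_n$. Let $R$ be the quotient of $\C[F_n]$ by this ideal. Each $c_r$ embeds $R$ in $\A$, and $c_{n+1}$ embeds it in $\A_{n+1}$. We first study $R$, and then show that it controls $\A_n$.

\subsection{Merging loops}
Let $r_1,\dots,r_d>n$ be distinct. By \eqref{e:rows} there is an algebra homomorphism
\[
\mu_d:R^{\ot d}\to\A,\qquad y_1\ot\dots\ot y_d\mapsto c_{r_1}(y_1)\cdots c_{r_d}(y_d),
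\]
whose kernel does not depend on the choice of the $r_l$.

\begin{lemma}\label{l:merge}
If $\rho:R\to\End(M)$ is a finite dimensional irreducible representation, then $\rho^{\ot d}$ vanishes on $\ker\mu_d$.
\end{lemma}

\begin{proof}
Let $z=\sum_\alpha y_1^\alpha\ot\dots\ot y_d^\alpha\in\ker\mu_d$. We first show that
\begin{equation}\label{e:merge}
\sum_\alpha y_1^\alpha y_2^\alpha\cdots y_d^\alpha=0\quad\text{in }R.
\end{equation}
Let $m>\max(n,k)$ and $a,b\in LB_m$. Take $r_1=r=n+1$ and $r_l=m+l-1$ for $l\ge2$, and put $\gamma=(r\ r_2)\cdots(r\ r_d)$. By \eqref{e:rows},
\[
c_{r_1}(y_1)\cdots c_{r_d}(y_d)\,\gamma
= c_r(y_1)\,(r\ r_2)\,c_r(y_2)\cdots(r\ r_d)\,c_r(y_d).
\]
On the right, each of $r_d,\dots,r_2$ occurs in a single transposition and nowhere else. Removing them in turn by (M1) gives
\[
0=\tau_{m+d-1}\big(a\,\mu_d(z)\,\gamma\, b\big)
=\tau_m\Big(a\;c_r\Big(\sum_\alpha y_1^\alpha\cdots y_d^\alpha\Big)\,b\Big).
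\]
This proves \eqref{e:merge}.

Since $\ker\mu_d$ is an ideal, we may apply \eqref{e:merge} to $z\cdot(a_1\ot\dots\ot a_d)$ for any $a_l\in R$. As $\rho$ is surjective, we get
\[
\sum_\alpha\rho(y_1^\alpha)E_1\,\rho(y_2^\alpha)E_2\cdots\rho(y_d^\alpha)E_d=0
\qquad\text{for all }E_l\in\End(M).
\]
When the $E_l$ run through the matrix units, every matrix entry of $\rho^{\ot d}(z)$ appears as an entry of the left side.
\end{proof}

\begin{prop}\label{p:finite}
Suppose $\dim\A_{n+1}<\infty$, and let $J$ be the Jacobson radical of $R$. Then $\Gamma_n$ acts on $R/J$ through a finite group. The image of $F_n$ in $(R/J)^\times$ has centre of finite index.
\end{prop}

\begin{proof}
Let $G$ be the identity component of the Zariski closure of the image of $\Gamma_n$ in $\A_n^\times$. It acts on $\A$ by conjugation. It preserves the finite dimensional subalgebra $c_{n+1}(R)$, and so acts algebraically on $R$. It commutes with the permutations of the indices above $n$, so each $\mu_d$ is $G$-equivariant.

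Let $\mathcal{O}\subset\C[G]$ be the span of the functions $g\mapsto\lambda(g)\lambda'(g^{-1})$ with $\lambda,\lambda'\in\A_n^*$. This space is finite dimensional. For $x\in\A$ the element $gxg^{-1}$ is bilinear in $(g,g^{-1})$, so every matrix coefficient of the action of $G$ on $\A$ lies in $\mathcal{O}$.

Being connected, $G$ fixes each maximal ideal of $R$, and so acts on each simple factor $S$ of $R/J$. Let $f$ be a matrix coefficient of this action. By Lemma \ref{l:merge}, $S^{\ot d}$ is a $G$-equivariant quotient of $\mu_d(R^{\ot d})\subset\A$. Hence $f^d\in\mathcal{O}$ for all $d\geq 1$. So $f$ satisfies a polynomial equation over $\C$, and is constant because $G$ is connected. Thus $G$ acts trivially on $R/J$, which is the first claim.

The second claim is the first one applied to $\Inn(F_n)\subset\Gamma_n$.
\end{proof}

\subsection{Sorting a loop braid}
A welded braid can be redrawn as a tangle in which each strand makes all of its overcrossings before any of its undercrossings. Presentations of this kind are familiar in welded knot theory; see \cite{BD,MY}. The next lemma is the algebraic form that we need.

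\begin{lemma}\label{l:sort}
Let $m\ge\max(n,k)$. Write $i'=m+i$ for $1\le i\le n$, and put
\[
s=\prod_{i=1}^n(i\ i'),\qquad C(\varphi)=\prod_{i=1}^n c_{i'}\big(u_i(\varphi)\big)\quad(\varphi\in\Gamma_n).
\]
Then $\tau_m(a\varphi b)=\tau_{m+n}\big(a\,C(\varphi)\,s\,b\big)$ for all $a,b\in LB_m$.
\end{lemma}

\begin{proof}
For $\varphi=1$ apply (M1) $n$ times. Assume the formula for $\varphi$ and all $a,b$, and let $t=t_{ij}^{\epsilon}$ with $\epsilon=\pm1$. Put $K=tC(\varphi)t^{-1}$. By \eqref{e:rows}, $K$ is a product of elements of the groups $c_{l'}(F_n)$, and by \eqref{e:cocycle}, $C(t\varphi)=t_{i'j}^\epsilon K$. The assumption, with $at$ in place of $a$, gives $\tau_m(at\varphi b)=\tau_{m+n}(aKtsb)$. So it suffices to show that
\begin{equation}\label{e:slide}
\tau_{m+n}\big(a\,K\,t_{ij}^\epsilon\, s\,b\big)=\tau_{m+n}\big(a\,t_{i'j}^\epsilon\,K\,s\,b\big).
\end{equation}

Let $p=m+n+1$. Insert $(i\ p)$ on the left side by (M1). Since $t_{pj}=c_p(x_j)$ commutes with $K$, the left side equals
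\[
\tau_p\big(a\,K\,(i\ p)\,t_{ij}^\epsilon\,s\,b\big)=\tau_p\big(a\,t_{pj}^\epsilon\,K\,(i\ p)\,s\,b\big).
\]
On the right side insert $\kappa=(i'\ p)$ by (M1), and then conjugate by $\kappa$ using (M2). Since $\kappa$ commutes with $a$ and $b$, the right side equals
\[
\tau_p\big(a\,t_{i'j}^\epsilon\,\kappa\,K\,s\,b\big)=\tau_p\big(a\,t_{pj}^\epsilon\,K\,s\,\kappa\,b\big).
\]
Finally $s\kappa=(i\ p)s$, which proves \eqref{e:slide}.
\end{proof}

Let $R_i$ denote the space $R$ with the action
\begin{equation}\label{e:action}
\varphi\cdot y=u_i(\varphi)\,\varphi(y)
\end{equation}
of $\Gamma_n$. This is an action by \eqref{e:cocycle}.

\begin{prop}\label{p:sub}
The image of $\C[\Gamma_n]$ in $\A$, with $\Gamma_n$ acting by left multiplication, is a subquotient of $R_1\ot\dots\ot R_n$.
\end{prop}

\begin{proof}
Put $u(\varphi)=u_1(\varphi)\ot\dots\ot u_n(\varphi)\in R^{\ot n}$. Then $\varphi\cdot u(\psi)=u(\varphi\psi)$. If $\sum\lambda_\varphi u(\varphi)=0$, then $\sum\lambda_\varphi C(\varphi)\in I$ for every choice of $m$, and Lemma \ref{l:sort} gives $\sum\lambda_\varphi\varphi\in I$. So $u(\varphi)\mapsto\varphi$ defines an equivariant surjection from the span of the $u(\varphi)$.
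\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{t:main}
Let $\tau$ be a Markov functional with $\dim\A_{n+1}<\infty$.
\begin{enumerate}
\item[(a)] The images of $c_{n+1}(F_n)$ and of $\Inn(F_n)$ in $\A^\times$ are virtually solvable. In particular $LB_n\to\A_n^\times$ is not injective if $n\ge2$.
\item[(b)] There are a twisted Burau representation $\Bur(\rho)$ and a subgroup $\Gamma^0\subset\Gamma_\rho$ of finite index such that every composition factor of the left $\Gamma^0$-module $\A_n$ is a subquotient of $\chi\ot\Bur(\rho)^{\ot d}$, for some $d\ge0$ and some homomorphism $\chi:\Gamma^0\to\C^\times$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $L$ be the image of $F_n$ in $R^\times$. The kernel of $L\to(R/J)^\times$ lies in the nilpotent group $1+J$. So $L$ is virtually solvable by Prop.~\ref{p:finite}.

For $w\in F_n$ let $\iota_w(x)=w^{-1}xw$, and let $e_i$ be the exponent sum of $x_i$ in $w$. Then $u_i(\iota_w)=x_i^{-e_i}w$, so $\iota_w$ acts on $R_i$ by $y\mapsto x_i^{-e_i}yw$. By Prop.~\ref{p:sub}, the image of $\iota_w$ in $\A$ depends only on the image of $w$ in the virtually solvable group $\Z^n\times L$.

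(b) Let $(\rho,M)$ be the direct sum of the simple $R$-modules. By Prop.~\ref{p:finite}, $\rho(F_n)$ has centre of finite index. The group $\Gamma_\rho$ acts trivially on $R/J$, and by \eqref{e:cocycle} each map $\varphi\mapsto\rho(u_i(\varphi))$ is a homomorphism on $\Gamma_\rho$. Let $\Gamma^0$ be the subgroup on which all $n$ of these maps take central values. It has finite index.

Filter $R_i$ by the powers of $J$, and decompose $J^d/J^{d+1}$ under left multiplication by the primitive central idempotents of $R/J$. The group $\Gamma^0$ preserves each summand. On it, the action \eqref{e:action} is a character times the action $y\mapsto\varphi(y)$. The latter action on $J^d/J^{d+1}$ is trivial for $d=0$, and is a quotient of $(J/J^2)^{\ot d}$ for $d\ge1$. Now $\A_n$ is the sum of the right translates of the image of $\C[\Gamma_n]$ by permutations. So Prop.~\ref{p:sub} shows that each composition factor of $\A_n$ is a subquotient of some $\chi\ot(J/J^2)^{\ot d}$.

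It remains to show that $J/J^2$ is a subquotient of a sum of copies of $\Bur(\rho)$. Put $N=\End(M)$. Every derivation $R\to N$ vanishes on $J^2$, so there is a map
\[
N^*\ot\Der(R,N)\longrightarrow(J/J^2)^*,\qquad\lambda\ot\delta\mapsto\lambda\circ\delta|_J .
\]
It is $\Gamma^0$-equivariant for the trivial action on $N^*$, and $\Der(R,N)$ is a submodule of $D(\rho)$. We claim that it is surjective. A Wedderburn splitting of $R/J^2\to R/J$ gives a derivation $R\to J/J^2$ that restricts to the quotient map on $J$. Every simple $R/J$-bimodule is a summand of $N$, so $J/J^2$ embeds as a bimodule in a sum of copies of $N$. The components of the composite are derivations $R\to N$ that separate the points of $J/J^2$. This proves the claim, and dualizing finishes the proof.
\end{proof}

\begin{theorem}\label{t:ss}
Let $\tau$ be a Markov functional of finite rank for which every $\A_m$ is semisimple. Then the image of $LB_n$ in $\A_n^\times$ is virtually abelian for every $n$.
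\end{theorem}

\begin{proof}
The group $LB_m$ acts completely reducibly on $\A_m$, and hence so does its normal subgroup $\Inn(F_m)$. The Zariski closure of the image of $\Inn(F_m)$ is therefore reductive. It is virtually solvable by Theorem \ref{t:main}, so it is a finite extension of a torus, and all of its elements are semisimple.

For $w\in F_n$, conjugation by $w$ on $F_{n+1}$ is the product of the commuting elements $\iota_w\in\Inn(F_n)$ and $c_{n+1}(w)$. Hence $c_{n+1}(w)$ is semisimple in $\A_{n+1}$. So the image $L$ of $F_n$ in $R^\times$ consists of semisimple elements, and it embeds in $(R/J)^\times$. By Prop.~\ref{p:finite}, it has a central subgroup of finite index, and this subgroup is diagonalizable on $R$. By Maschke's argument $R$ is a completely reducible $L$-module, that is, $J=0$.

The group $\Gamma^0$ now acts on each $R_i$ by a direct sum of characters. By Prop.~\ref{p:sub} its image in $\A$ is abelian.
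\end{proof}

The hypothesis of Theorem \ref{t:ss} holds whenever $\tau$ is carried by a tower of finite dimensional semisimple algebras, and in particular by a tower of finite dimensional unitary representations.

\begin{remark}
The character $\sigma_i\mapsto\alpha$, $s_i\mapsto1$ is a Markov trace, so ``virtually abelian'' cannot be replaced by ``finite''. The exterior algebra of the Burau representation is a local representation on $(\C^{1|1})^{\ot n}$ \cite{DMR}. So Burau factors do occur for Markov functionals with open strands. We do not know whether a Markov trace of finite rank, with all strands closed, can have an image that is not virtually solvable.
\end{remark}

\section{Link invariants that do not extend}

Let $f$ be an invariant of oriented classical links, possibly framed. We say that a Markov trace $\tau$ \textbf{extends} $f$ if
\[
\tau_n(\beta)=\nu_n\,\alpha^{e(\beta)}f(\hat\beta)\qquad(\beta\in\B_n,\ n\geq 1)
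\]
for some non-zero constants $\nu_n$ and $\alpha$, where $e(\beta)$ is the exponent sum. This allows for changes of normalization, of framing, and of sign by the number of components. Twisting by the character $\sigma_i\mapsto\alpha^{-1}$, $s_i\mapsto1$ preserves the Markov property and the numbers $\dim\A_n$, so we may take $\alpha=1$. Applying a field automorphism of $\C$ to the values of $\tau$ preserves them too.

Classical links embed in welded links, by the argument of \cite{GPV}. Every link invariant therefore has some extension. The question is whether it has one of finite rank.

\subsection{An identity for three blocks of strands}
Let $P_n\subset\B_n$ be the pure braid group. For an interval $A\subset\{1,\dots,n\}$ let $P_A$ be the group of pure braids on the strands in $A$. Given a finite dimensional representation $\pi$ of $\B_n$, let $\p$ and $\p_A$ be the Lie algebras of the Zariski closures of $\pi(P_n)$ and $\pi(P_A)$.

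\begin{prop}\label{p:three}
Let $\tau$ be a Markov trace with $\dim\A_{n+1}<\infty$. Suppose that $\tau_n|_{\B_n}=\sum_jw_j\tr\pi_j$, where the $\pi_j$ are finitely many pairwise non-isomorphic irreducible representations and all $w_j\ne0$. Let $\pi$ be a finite dimensional representation whose composition factors are among the $\pi_j$. Then
\begin{equation}\label{e:three}
[Y_1,[Y_2,[Y_3,Z]]]\ \text{ is nilpotent}
\end{equation}
for all pairwise disjoint intervals $A_1,A_2,A_3$, all $Y_i\in\p_{A_i}$ and all $Z\in\p$.
\end{prop}

\begin{proof}
The algebra $\C[\B_n]$ maps onto the product of the matrix algebras of the $\pi_j$, on which $\sum w_j\tr$ is non-degenerate. So each $\pi_j$ vanishes on $I\cap\C[\B_n]$, and is a subquotient of the left $\B_n$-module $\A_n$. Take $\rho$ and $\Gamma^0$ from Theorem \ref{t:main}, and put $P^0=P_n\cap\Gamma^0$. Every composition factor of $\pi|_{P^0}$ is a subquotient of some $\chi\ot\Bur(\rho)^{\ot d}$.

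Passing to a subgroup of finite index does not change the Lie algebra of a Zariski closure. So we can lift $Z$ and $Y_i$ to the Lie algebras of the closures of $P^0$ and $P^0\cap P_{A_i}$ in the representation $\pi\oplus D(\rho)$.

An element of $P_{A_i}$ preserves the subgroup generated by the $x_j$ with $j\in A_i$, and fixes the other generators. Hence the matrix of $Y_i$ on $D(\rho)\cong\End(M)^n$ is supported in the block $A_i\times A_i$, and $Y_iY_l=0$ on $D(\rho)$ for $i\ne l$. Each term in the expansion of the triple commutator contains such a product, so the commutator vanishes on $D(\rho)$. Being a commutator, it is also killed by the differential of any character. It therefore vanishes on every composition factor of $\pi|_{P^0}$.
\end{proof}

\subsection{The Hecke and Temperley--Lieb algebras}
Normalize the HOMFLYPT polynomial by the skein relation $aP(L_+)-a^{-1}P(L_-)=(q-q^{-1})P(L_0)$ and the value $1$ on the unknot. Up to normalization, $a^2=1$ gives the Alexander polynomial, $a^2=q^{\pm2}$ gives a trivial invariant, and $a=q^2$ gives the Jones polynomial at $t=q^{-2}$.

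\begin{theorem}\label{t:homfly}
Suppose that $q$ is not a root of unity and $a^2\notin\{1,q^2,q^{-2}\}$. If a Markov trace extends the HOMFLYPT polynomial at $(a,q)$, then $\A_7$ is infinite dimensional.
\end{theorem}

\begin{proof}
By Ocneanu's formula \cite{Jones}, $P(\hat\beta)$ is, up to normalization, a combination $\sum_\lambda w_\lambda\tr\pi_\lambda(\beta)$ of the irreducible characters of the Hecke algebra defined by $(\sigma_i-q)(\sigma_i+q^{-1})=0$. The weight $w_\lambda$ is a non-zero multiple of $\prod(aq^c-a^{-1}q^{-c})$, where $c$ runs over the contents of the boxes of $\lambda$ other than the first. For $\lambda=(3,3)$ these contents lie in $\{0,\pm1,2\}$, and for $\lambda=(2,2,2)$ they lie in $\{0,\pm1,-2\}$. Since $q^8\neq1$, one of these two weights is non-zero. Replacing $q$ by $-q^{-1}$ interchanges the two cases, so assume $w_{(3,3)}\ne0$, and let $\pi=\pi_{(3,3)}$.

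This is the five dimensional Temperley--Lieb representation on the $U_q(\mathfrak{sl}_2)$-invariants of $(\C^2)^{\ot6}$. Let $e_i$ be the spectral projection of $\pi(\sigma_i)$ for the eigenvalue $-q^{-1}$. Decomposing each of the three pairs of tensor factors into spins $0$ and $1$ shows that the joint eigenvalues of $(e_1,e_3,e_5)$ are
\[
(1,1,1),\quad(1,0,0),\quad(0,1,0),\quad(0,0,1),\quad(0,0,0).
\]
Choose a corresponding basis, in this order.

The ratio of the two eigenvalues of $\pi(\sigma_i^2)$ is not a root of unity, so $e_i\in\p_{\{i,i+1\}}+\C1$. The $e_i$ generate $\End(\C^5)$. Hence $\p$ acts irreducibly, and $\p+\C1=\mathfrak{s}\oplus\C1$ with $\mathfrak{s}$ one of $\mathfrak{sl}_2$, $\mathfrak{so}_5$, $\mathfrak{sl}_5$. The commuting semisimple elements $1,e_1,e_3,e_5$ are linearly independent, so $\mathfrak{s}$ has rank at least $3$. Thus $\mathfrak{s}=\mathfrak{sl}_5$, and $\p$ contains the sum of matrix units $Z=E_{15}+E_{51}$. But
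\[
[e_1,[e_3,[e_5,Z]]]=E_{15}-E_{51}
\]
is not nilpotent. Now apply Prop.~\ref{p:three}.
\end{proof}

\subsection{Quantum groups}
Let $\g$ be a simple complex Lie algebra and $X$ a non-trivial finite dimensional simple $U_q(\g)$-module of type $1$. The braiding of $X$ is defined over $\mathbb{Q}(v)$ for a suitable root $v$ of $q$. The Reshetikhin--Turaev invariant of $X$ takes on $\hat\beta$ the value
\begin{equation}\label{e:RT}
\sum_Ud_U\,\tr\big(\beta\mid\Hom(U,X^{\ot n})\big),
\end{equation}
where $U$ runs over the simple objects and $d_U$ is the quantum dimension \cite{Tur}. The vector representations of $\mathfrak{so}_N$ and $\mathfrak{sp}_{2N}$ give the Markov traces of the corresponding BMW algebras.

\begin{theorem}\label{t:RT}
Let $q$ be transcendental. If a Markov trace extends the Reshetikhin--Turaev invariant of $X$, then $\A_7$ is infinite dimensional.
\end{theorem}

\begin{proof}
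Suppose $\dim\A_7<\infty$. After a field automorphism we may take $v$ to be any transcendental real number close to $1$. Then all $d_U$ are positive, so Prop.~\ref{p:three} applies to the representation on $X^{\ot6}$.

The standard generators $T_{ij}$ of $P_6$ act with eigenvalues that are powers of $v$. These are positive, so $\log T_{ij}$ lies in the Lie algebra of the Zariski closure of $\langle T_{ij}\rangle$. Let $(\xi_a)$ be an orthonormal basis of $\g$ for the Killing form, and $\Omega=\sum\xi_a\ot\xi_a$. Then $\log T_{ij}=h\Omega_{ij}+O(h^2)$, where $h$ is a non-zero constant multiple of $\log v$. Take
\[
Y_1=\log T_{12},\quad Y_2=\log T_{34},\quad Y_3=\log T_{56},\quad Z=[\log T_{13},\log T_{35}].
\]
Their triple commutator is $h^5W+O(h^6)$, where
\[
W=[\Omega_{12},[\Omega_{34},[\Omega_{56},[\Omega_{13},\Omega_{35}]]]]
=\sum_{a,b,c}f_{acb}\;\Theta_a\ot\Theta_b\ot\Theta_c .
\]
Here $[\xi_a,\xi_c]=\sum_bf_{acb}\xi_b$ and $\Theta_a=[\Omega,\xi_a\ot1]=\sum_b[\xi_b,\xi_a]\ot\xi_b$.

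The algebra $\g$ has trivial centre and acts faithfully on the classical limit of $X$. So the operators $\Theta_a$ are linearly independent, and $W\ne0$. The $\Omega_{ij}$ are Hermitian for an inner product invariant under a compact form of $\g$. Hence $W$ is a normal operator, and is not nilpotent. So \eqref{e:three} fails for small $h\neq 0$, a contradiction.
\end{proof}

\subsection{Anyons}
Let $X$ be an object of a unitary braided fusion category $\CC$. Its link invariant is again given by \eqref{e:RT}, with all $d_U>0$.

\begin{theorem}\label{t:anyon}
If the link invariant of $X$ extends to a Markov trace of finite rank, then the image of $\B_\ell$ in $\End(X^{\ot\ell})$ is virtually abelian for every $\ell$.
\end{theorem}

\begin{proof}
The summands of sums of positive tensor powers of $X$ form a fusion subcategory, so we may assume that they exhaust $\CC$. Let $Q$ be the direct sum of the simple objects, and $d=d_Q$. In this proof closures are taken in compact unitary groups. Their Lie algebras consist of skew-Hermitian elements and lie in the Lie algebras of the Zariski closures.

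By Prop.~\ref{p:three}, the triple commutators \eqref{e:three} of such elements are zero on every $X^{\ot n}$. The same holds on every $Q^{\ot n}$. Indeed, a pure braid preserves each summand $U_1\ot\dots\ot U_n$ with all $U_j$ simple. Its action there is a summand of the action of a cabled braid on a power of $X$, and cabling takes disjoint intervals to disjoint intervals.

Let $H$ be the closure of the image of $P_\ell$ in $\End(Q^{\ot\ell})$, and let $Y,Z\in\mathrm{Lie}(H)$. It suffices to show $[Y,Z]=0$. For any objects $U_1,\dots,U_\ell$, the action of $P_\ell$ on $U_1\ot\dots\ot U_\ell$ extends continuously to $H$. So $Z$ defines endomorphisms $Z_{U_1,\dots,U_\ell}$, natural in each $U_j$ and of operator norm at most $\|Z\|$.

Divide $\ell m$ strands, all labelled by $Q$, into $m$ consecutive blocks of size $\ell$. Let $Y^{(i)}$ be $Y$ acting on the $i$th block. Let $\omega$ be the positive permutation braid that gathers the $j$th strands of all blocks, in order, into the $j$th of $\ell$ cables. Put
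\[
Z^{[m]}=\omega^{-1}\,Z_{Q^{\ot m},\dots,Q^{\ot m}}\,\omega .
\]
This element lies in the Lie algebra of the closure of $P_{\ell m}$. Let $\|\cdot\|_2$ be the $2$-norm defined by the categorical trace, normalized so that $\|1\|_2=1$.

The operators $\ad Y^{(i)}$ commute and are skew-adjoint for this norm. The product of any three distinct ones kills $Z^{[m]}$. So each component of $Z^{[m]}$ in a joint eigenspace is killed by all but at most two of them. Their eigenvalues have modulus at most $2\|Y\|$, and therefore
\begin{equation}\label{e:upper}
\sum_{i=1}^m\big\|[Y^{(i)},Z^{[m]}]\big\|_2^2\le8\,\|Y\|^2\|Z\|^2 .
\end{equation}

We now bound each term from below. Factor $\omega$ by first gathering the blocks before the $i$th into $\ell$ cables, and the blocks after it into $\ell$ further cables. This first step commutes with $Y^{(i)}$, and we conjugate by it. Let $p$ be the product of the projections onto the isotypic component of the unit object in each of these $2\ell$ cables. By naturality $p$ commutes with $Z^{[m]}$, and on the image of $p$ the element $Z^{[m]}$ acts as $Z$ on the $i$th block.

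For $j\ge1$, the multiplicity of the unit object in $Q^{\ot j}$ is the number of simple summands of $Q^{\ot(j-1)}$, which is at least $d^{\,j-2}$. So the normalized trace of $p$ is at least $d^{-4\ell}$, and
\[
\big\|[Y^{(i)},Z^{[m]}]\big\|_2^2\ \ge\ \big\|p\,[Y^{(i)},Z^{[m]}]\big\|_2^2\ \ge\ d^{-4\ell}\,\big\|[Y,Z]\big\|_2^2 .
\]
The last expression is independent of $i$ and $m$. Letting $m\to\infty$ in \eqref{e:upper} gives $[Y,Z]=0$.
\end{proof}

In particular, the link invariant of an anyon that is universal for quantum computation by braiding never has an extension of finite rank.

\begin{theorem}\label{t:jones}
If the Jones polynomial at $t\in\C^\times$ extends to a Markov trace of finite rank, then $t^4=1$ or $t^6=1$.
\end{theorem}

\begin{proof}
By Theorem \ref{t:homfly}, $t$ is a root of unity, say of order $r$. After a field automorphism, $t=e^{2\pi i/r}$. If $r\ge5$, the Jones polynomial at $t$ is, up to normalization, the invariant of the spin $\frac12$ object in the unitary category $SU(2)_{r-2}$. If moreover $r\ne6$, the density theorem of Freedman, Larsen and Wang \cite{FLW} says that for $n\ge5$ the closure of the image of $\B_n$ in each irreducible Jones representation contains the special unitary group. These images are not all virtually abelian, contrary to Theorem \ref{t:anyon}. So $r\in\{1,2,3,4,6\}$.
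\end{proof}

The eight values left by Theorem \ref{t:jones} are those at which the Jones polynomial is known to be computable in polynomial time. At all other algebraic values its evaluation is $\#P$-hard \cite{JVW}.

\end{document}
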